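\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem*{Cor*}{\textsc{Corollary}}
\theoremstyle{remark}
\newtheorem*{Rem*}{\textsc{Remark}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Adm}{\mathcal{C}}
\newcommand{\ceff}{c_{\mathrm{eff}}}
\newcommand{\cen}{\mathsf{b}}

\title{The Deformed Thermodynamic Bethe Ansatz\\ for Every Cubic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Masoero proved that the Stokes multipliers of the cubic oscillator with potential
$4\lambda^3-a\lambda-b$ solve five nonlinear integral equations, the Deformed TBA, when $a$ is small.
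We prove that the same equations, on the real line and without source terms, hold for every
$a\in\bb{C}$, provided that $b$ is measured from an explicit point $b_*(a)$.
This point has size $|a|^{3/2}$, and for large $a$ it is forced up to an error of exact order $|a|^{1/4}$.
In particular the original statement, in which $b$ is measured from $0$, fails for all large $a$.
We also show that two scalar conditions single out our solution, so that the Deformed TBA determines
the monodromy of every cubic oscillator.
\end{abstract}

\section{Introduction}

This paper deals with the monodromy problem of the cubic oscillator
\begin{equation}\label{eq:schr}
\psi''(\lambda)=V(\lambda;a,b)\,\psi(\lambda),\qquad V(\lambda;a,b)=4\lambda^3-a\lambda-b .
\end{equation}
Masoero \cite{masoero} attached to it a system of integral equations, the Deformed Thermodynamic Bethe Ansatz
(Deformed TBA), and proved that the Stokes multipliers solve this system if $a$ is sufficiently small.
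Our purpose is to remove the restriction on $a$.

For $a=0$ the link between (\ref{eq:schr}) and Zamolodchikov's TBA \cite{zamo} was found by Dorey and Tateo
\cite{dt99}. Masoero asked for which $a$ his hypotheses break down, and expected that the equations would then
need to be modified. The usual modification consists of source terms located at unknown points \cite{dt96}.
Later Gaiotto \cite{gaiotto} and Ito, Mari\~no and Shu \cite{ims} wrote TBA equations of another kind for
polynomial potentials. There the spectral variable is the Planck constant, and the form of the system depends on
a chamber in the space of potentials; see \cite{bm} for the related Riemann--Hilbert problem in the cubic case.
The Deformed TBA has recently reappeared in the theory of graded scattering matrices \cite{bmpt}, and deformed
cubic oscillators describe generalised Gibbs ensembles of the Lee--Yang model \cite{adkst}.
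To our knowledge, the range of $a$ in Masoero's theorem has not been extended.

Let $\omega=e^{2\pi i/5}$ and $\bb{Z}_5=\{-2,\dots,2\}$. The Deformed TBA is the system
\begin{equation}\label{eq:dtba}
\chi_l(\sigma)=\int_{-\infty}^{+\infty}\varphi_l(\sigma-\sigma')\Lambda_l(\sigma')\,d\sigma',
\qquad \sigma\in\bb{R},\ l\in\bb{Z}_5 ,
\end{equation}
where
\begin{gather*}
\Lambda_l=\sum_{k\in\bb{Z}_5}\omega^{kl}L_k,\qquad L_k=\ln(1+e^{-\e_k}),\qquad \e_k=d_k+\delta_k,\\
\delta_k=\frac15\sum_{l\in\bb{Z}_5}\omega^{-kl}\chi_l,\qquad
d_k(\sigma)=Ae^{\sigma}-Ba\,\omega^{-k}e^{\sigma/5},\\
(\varphi_0,\varphi_{\pm1},\varphi_{\pm2})(\sigma)=\frac{\sqrt3}{\pi}\,
\frac{\left(2\cosh\sigma,\ -e^{\mp9\sigma/5},\ -e^{\mp3\sigma/5}\right)}{1+2\cosh2\sigma}.
\end{gather*}
The constants\footnote{They are computed in the Appendix. They are twice those printed in \cite{masoero}, and
the second term of $d_k$ has the opposite sign. The two versions of the system differ only by a translation of
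$\sigma$ and a real rescaling of $a$. The kernels are those of \cite[Theorem 2]{masoero}.} are
\begin{equation}\label{eq:AB}
A=\frac{\sqrt{\pi/3}\;\Gamma(1/3)}{2^{2/3}\,\Gamma(11/6)},\qquad
B=\frac{\sqrt{3\pi}\;\Gamma(2/3)}{2^{1/3}\,\Gamma(1/6)},\qquad AB=\frac{\sqrt3\,\pi}{5}.
\end{equation}

In \cite{masoero} the functions $e^{\e_k}$ are the Stokes multipliers along five rays of the $b$-plane issuing
from $0$. Our starting point is that the rays may issue from another \emph{centre} without any change in
(\ref{eq:dtba}). We place the centre so that two of the rays pass through the two critical values of
$4\lambda^3-a\lambda$. Explicitly, for $|\arg(-a)|\le\pi/5$ we put
\begin{equation}\label{eq:bstar}
b_*(a)=\cot\frac{\pi}{5}\,\re q-i\tan\frac{\pi}{5}\,\im q,\qquad q=\left(-\frac a3\right)^{3/2},
\end{equation}
and we extend $b_*$ to $\bb{C}$ by $b_*(\omega^{-1}a)=\omega\, b_*(a)$. The prescriptions agree on the common
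rays, and $b_*(a)=-(a/3)^{3/2}$ for $a\ge0$. We prove the following.
\begin{itemize}
\item For \emph{every} $a\in\bb{C}$, the Stokes multipliers with centre $b_*(a)$ solve (\ref{eq:dtba})
(Theorem \ref{thm:dtba}).
\item For large $a$, the centres with this property fill a region around $b_*(a)$ of size exactly of order
$|a|^{1/4}$. The centre $0$ works for $|a|\le4.7$ and fails for all large $a$ (Theorem \ref{thm:Y}).
\item The solution of (\ref{eq:dtba}) is never unique, but it becomes unique once two of its moments are
prescribed (Theorem \ref{thm:converse}).
\end{itemize}

In Section 2 we collect what we need about the space of monodromy data. In Section 3 we introduce the
Y-system with a centre and locate the zeros of the Y-functions, which is the heart of the matter.
Section 4 treats the Deformed TBA. The Appendix contains the definition and the asymptotics of the Stokes
multipliers.

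Throughout, fractional powers are principal, indices are taken modulo $5$ (except for the solutions $y_k$), and
$$
\xi=e^{i\pi/5},\qquad \Sigma[m,n]=\{re^{i\pi u/5}:\ r\ge0,\ m\le u\le n\}.
$$
Note that these sectors are closed and contain $0$.

\section{The space of monodromy data}

Let $y_k$ be the solution of (\ref{eq:schr}) which decays in the sector $|\arg\lambda-2\pi k/5|<\pi/5$,
normalised as in the Appendix. With $W[f,g]=fg'-f'g$, the Stokes multipliers are the entire functions
$$
X(a,b)=\frac{W[y_{-1},y_1]}{4i},\qquad x_k(a,b)=X(\omega^{-k}a,\omega^kb).
$$
In the notation of \cite{masoero}, $X=-R_0$. They satisfy Sibuya's relations
\begin{equation}\label{eq:quad}
x_{k-1}x_{k+1}=1+x_k,\qquad k\in\bb{Z}_5 .
\end{equation}
The next lemma is proved in the Appendix.

\begin{Lem}\label{lem:asym}
Let $b\to\infty$ with $a$ bounded. Uniformly in $|\arg b|\le3\pi/4$,
\begin{equation}\label{eq:asym}
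X(a,b)=\exp\Bigl(Ab^{5/6}-Ba\,b^{1/6}+\frac B3\,b^{-5/6}+O(|b|^{-7/6})\Bigr),
\end{equation}
and $X(a,b)\to0$ uniformly in the remaining directions.
\end{Lem}

By Cauchy's estimates, the exponent in (\ref{eq:asym}) can be differentiated in $a$ and $b$ in any smaller sector.

\begin{Def}
The space of monodromy data $V_5$ is the subset of $\bb{C}^5$ defined by (\ref{eq:quad}).
The monodromy map is $\T:\bb{C}^2\to V_5$, $\T(a,b)=(x_k(a,b))_k$. We write $M_a=\T(\{a\}\times\bb{C})$.
\end{Def}

The following two lemmas are essentially known (see \cite{sibuya,bakken,masoero,bm}). We prove them because we
need the precise constants.

\begin{Lem}\label{lem:V5}
\begin{itemize}
\item[(i)] The sets $U_k=\{x_kx_{k+1}\ne0\}$ cover $V_5$, and $(x_k,x_{k+1})$ identifies $U_k$ with
$(\bb{C}^*)^2$.
\item[(ii)] The forms $d\ln x_k\wedge d\ln x_{k+1}$ glue to a holomorphic $2$-form $\Omega$ on $V_5$.
\item[(iii)] $H_2(V_5,\bb{Z})$ is generated by any torus $T=\{|x_0|=|x_1|=\mathrm{const}>0\}$. If $T$ is
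oriented by $d\arg x_0\wedge d\arg x_1$, then $\int_T\Omega=-4\pi^2$.
\end{itemize}
\end{Lem}

\begin{proof}
If $x_k=0$ then $x_{k\pm1}=-1$. So no two consecutive coordinates vanish and, since $5$ is odd, some two
consecutive coordinates are both nonzero. They can be chosen freely and they determine the others by
(\ref{eq:quad}). This proves (i). Part (ii) follows from the logarithmic derivative of (\ref{eq:quad}).

The function $x_0$ vanishes simply along the line $\{x_0=0,\ x_{\pm1}=-1,\ x_2+x_{-2}=-1\}$, and $x_1$ along a
similar line, disjoint from the first. The two lines form the complement of $U_0$. Hence
$H_2(V_5,U_0)\cong\bb{Z}^2$ is generated by two small transversal discs, whose boundaries are a basis of
$H_1(U_0)$. By the exact sequence of the pair, $H_2(U_0)\to H_2(V_5)$ is onto. This gives (iii).
\end{proof}

\begin{Lem}\label{lem:T}
\begin{itemize}
\item[(i)] If $b\to\infty$ with $a$ bounded, then $\max_k|x_k(a,b)|\to\infty$. Any index $k$ which realises the
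maximum satisfies $|\arg(\omega^kb)|\le\pi/5+o(1)$.
\item[(ii)] $\T^*\Omega=-\frac{i\pi}{2}\,da\wedge db$. In particular $\T$ is a local biholomorphism.
\item[(iii)] For each $a$, the map $b\mapsto\T(a,b)$ is a proper embedding of $\bb{C}$ onto $M_a$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) This follows from Lemma \ref{lem:asym}, since $|\arg(\omega^jb)|\le\pi/5$ for some $j$.

(ii) Let $b\to\infty$ in $\Sigma[-2k-2,-2k]$ and put $\rho_j(b)=\omega^{-j}(\omega^jb)^{1/6}$ for $j=k,k+1$.
Then $\rho_{k+1}/\rho_k=e^{-i\pi/3}$ and
$$
\partial_a\ln x_j\sim-B\rho_j,\qquad \partial_b\ln x_j\sim\tfrac56A\rho_j^{-1}.
$$
So the coefficient of $da\wedge db$ in $\T^*\Omega$ tends to
$\frac56AB(e^{-i\pi/3}-e^{i\pi/3})=-i\pi/2$. This coefficient is entire in $b$, hence constant.

(iii) Only injectivity remains. Suppose $\T(a,b)=\T(a,\tilde b)$, and let $\tilde y_k$ be the solutions for
$(a,\tilde b)$. By (\ref{eq:three}), the entire function $y_k\tilde y_{k+1}-y_{k+1}\tilde y_k$ does not depend on
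$k$. By (\ref{eq:y}) it is $O(|\lambda|^{-3/2})$ in $\Sigma[2k,2k+2]$, so it vanishes identically.
Thus $y_0/y_1=\tilde y_0/\tilde y_1$, and taking Schwarzian derivatives gives $b=\tilde b$.
\end{proof}

\section{Y-system}

Fix $a\in\bb{C}$ and a centre $b_0\in\bb{C}$, and define the Y-functions
\begin{equation}\label{eq:Yk}
Y_k(\vartheta)=x_k\bigl(a,\;b_0+\omega^{-k}e^{6\vartheta/5}\bigr),\qquad k\in\bb{Z}_5 .
\end{equation}
For $b_0=0$ these are Masoero's functions. Whatever the centre, (\ref{eq:quad}) becomes his Deformed Y-system
\begin{equation}\label{eq:Ysystem}
Y_{k-1}\Bigl(\vartheta-\frac{i\pi}3\Bigr)\,Y_{k+1}\Bigl(\vartheta+\frac{i\pi}3\Bigr)=1+Y_k(\vartheta).
\end{equation}
To take logarithms we need that no $Y_k$ vanishes on the strip $|\im\vartheta|\le\pi/3$ or at its left end.

\begin{Def}
The centre $b_0$ is admissible for $a$ if, for every $k\in\bb{Z}_5$,
$$
x_k(a,b)\ne0\quad\text{whenever}\quad \omega^k(b-b_0)\in\Sigma[-2,2].
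$$
We denote by $\Adm(a)$ the set of admissible centres.
\end{Def}

By Lemma \ref{lem:asym} the set $\Adm(a)$ is open. Since $x_k(\omega^{-1}a,\omega b)=x_{k+1}(a,b)$, we have
$\Adm(\omega^{-1}a)=\omega\,\Adm(a)$.

\subsection{Zeros of $Y_k$}

We locate the zeros by Hille's Green transform \cite{hille}. This method was applied to PT-symmetric oscillators
by Shin \cite{shin}, whose sector bound is the case $c=0$ of the next lemma; see also \cite{gm}.
We integrate along lines through a critical point of the potential.

\begin{Lem}\label{lem:cone}
Let $a=12c^2$ with $\re c\ge0$. Suppose that $X(a,b)=0$, and put $\eta=b+8c^3$.
\begin{itemize}
\item[(i)] $\re\eta<0$ and $\re\eta\le-\sqrt{12\re c}$.
\item[(ii)] If $c\in\Sigma[-2,2]$, then $\eta\in\Sigma[4,6]$.
\end{itemize}
\end{Lem}

\begin{proof}
The solutions $y_1$ and $y_{-1}$ are proportional. Hence, for $2\pi/5<\phi<3\pi/5$, the function
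$u(t)=y_1(c+e^{i\phi}t)$ and its derivative decay rapidly as $t\to\pm\infty$.
Since $V(c+x)=4x^3+12cx^2-\eta$,
$$
e^{-5i\phi}u''=\bigl(4t^3+12ce^{-i\phi}t^2-e^{-3i\phi}\eta\bigr)u .
$$
Multiply by $\bar u$, integrate over $\bb{R}$ and take imaginary parts. The cubic term drops out and, with
$h=-\im(ce^{-i\phi})$ and $L^2(\bb{R})$ norms,
$$
-\im(e^{-3i\phi}\eta)\,\|u\|^2=\sin(5\phi)\,\|u'\|^2+12h\,\|tu\|^2 .
$$
Here $\sin5\phi>0$. For $\phi=\pi/2$ the left side is $-\re\eta\,\|u\|^2$ and $h=\re c$. So (i) follows from the
inequality $2\|u'\|\,\|tu\|\ge\|u\|^2$.

If $c\in\Sigma[-2,2]$, then $h\ge0$, and so $\im(e^{-3i\phi}\eta)<0$, for every allowed $\phi$. Letting $\phi$
tend to the two endpoints we find $\eta\in\Sigma[1,6]\cap\Sigma[4,9]$.
\end{proof}

\begin{Thm}\label{thm:Y}
\begin{itemize}
\item[(i)] For every $a\in\bb{C}$ the centre $b_*(a)$ is admissible.
\item[(ii)] There is a constant $K$ such that, for all sufficiently large $|a|$,
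$$
\bigl\{b_0:|b_0-b_*(a)|\le K^{-1}|a|^{1/4}\bigr\}\subset\Adm(a)\subset
\bigl\{b_0:|b_0-b_*(a)|\le K|a|^{1/4}\bigr\}.
$$
\item[(iii)] The centre $0$ is admissible if $|a|\le4.7$. It is not admissible if $|a|$ is sufficiently large,
whatever the argument of $a$.
\end{itemize}
\end{Thm}

\begin{proof}
In (i) and (ii) we may assume by symmetry that $-a\in\Sigma[-1,1]$. Put
$$
c=i(-a/12)^{1/2}\in\Sigma[2,3],\qquad p=-8c^3=iq\in\Sigma[1,4].
$$
The critical values of $4\lambda^3-a\lambda$ are $\pm p$. Write $2p=s\xi^4+s'\xi$ with $s,s'\ge0$. Then
$2\re q=(s+s')\sin\frac\pi5$ and $2\im q=(s-s')\cos\frac\pi5$, so (\ref{eq:bstar}) says that
$2b_*=s'\xi-s\xi^4$. In other words,
\begin{equation}\label{eq:rays}
p-b_*=s\,\xi^4,\qquad p+b_*=s'\xi .
\end{equation}

(i) For $k\ne0$ define $c_k$ and $p_k$ by the table below, whose last row follows from (\ref{eq:rays}).
$$
\begin{array}{c|cccc}
k&-2&-1&1&2\\ \hline
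c_k&-\xi^2c&-\xi c&\xi^{-1}c&\xi^{-2}c\\
p_k&-p&p&-p&p\\
\omega^k(p_k-b_*)&s'\xi^2&s\,\xi^2&s'\xi^{-2}&s\,\xi^{-2}
\end{array}
$$
In each case $c_k\in\Sigma[-2,2]$, $12c_k^2=\omega^{-k}a$ and $-8c_k^3=\omega^kp_k$.

Let $x_k(a,b)=0$ and $z=\omega^k(b-b_*)$. We must show that $z\notin\Sigma[-2,2]$. If $k\neq 0$,
Lemma \ref{lem:cone} gives
$$
z=\eta+\omega^k(p_k-b_*),\qquad \eta\in\Sigma[4,6]\setminus\{0\}.
$$
For $k=1,2$ the table yields
\begin{equation}\label{eq:sep}
\im(\xi^2z)=\im(\xi^2\eta)\le-|\eta|\sin\frac\pi5<0,
\end{equation}
whereas $\im(\xi^2\,\cdot\,)\ge0$ on $\Sigma[-2,2]$. For $k=-1,-2$ the same holds with
$-\im(\xi^{-2}\,\cdot\,)$ in place of $\im(\xi^2\,\cdot\,)$.

For $k=0$ we apply Lemma \ref{lem:cone}(i) with whichever of $\pm c$ has nonnegative real part. Then
$z=\eta+(\pm p-b_*)$, and the last term is $s\xi^4$ or $s'\xi^6$. Hence
\begin{equation}\label{eq:sep0}
\re z\le\re\eta-\min(s,s')\cos\frac\pi5<0 .
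\end{equation}
This proves (i).

(ii) Put $r=|c|^{1/2}$, a constant multiple of $|a|^{1/4}$. For the first inclusion it suffices to show that the
points $z$ above lie at distance at least $\mathrm{const}\cdot r$ from $\Sigma[-2,2]$.
For $k\ne0$ this follows from (\ref{eq:sep}), because $|\eta|^2\ge12|c|\cos\frac{2\pi}5$ by
Lemma \ref{lem:cone}(i). For $k=0$ we use (\ref{eq:sep0}). If $|\arg c-\pi/2|\ge\pi/20$, then
$-\re\eta\ge\mathrm{const}\cdot r$. Otherwise $p\in\Sigma[\frac74,\frac{13}4]$, and
$\min(s,s')\ge\mathrm{const}\cdot|c|^3$.

For the second inclusion let $b_0$ be admissible. By Lemma \ref{lem:harm} in the Appendix, $x_k(a,\cdot)$ has a
zero at $p_k+O(r)$ for each $k\ne0$. Taking $k=-1$ and $k=2$, we see that $p-b_0$ lies within $O(r)$ of the
complement of $\Sigma[0,4]$, and within $O(r)$ of the complement of $\Sigma[4,8]$. Taking $k=-2$ and $k=1$, we get
the same for $-p-b_0$ and the sectors $\Sigma[2,6]$, $\Sigma[6,10]$. Therefore
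\begin{align*}
p-b_0&=P+O(r),&P&\in\xi^4\,\bb{R}_{\ge0}\cup\Sigma[8,10],\\
p+b_0&=P'+O(r),&P'&\in\xi\,\bb{R}_{\ge0}\cup\Sigma[5,7].
\end{align*}
We have $P+P'=2p+O(r)$, and $\im p\ge8|c|^3\sin\frac\pi5$ is much larger than $r$. So $P$ and $P'$ cannot both
lie in the closed lower half-plane. If $P\in\Sigma[8,10]$, it follows that $P'\in\xi\bb{R}$, and
$$
0\le2\im(\xi^{-1}p)=\im(\xi^{-1}P)+O(r)\le-|P|\sin\frac\pi5+O(r).
$$
Thus $P=O(r)$. In the same way, $P'\in\Sigma[5,7]$ implies $P'=O(r)$. In all cases $p-b_0$ is within $O(r)$ of
the line $\xi^4\bb{R}$, and $p+b_0$ is within $O(r)$ of the line $\xi\bb{R}$. By (\ref{eq:rays}), $b_0-b_*$ is
within $O(r)$ of both lines. Hence $b_0-b_*=O(r)$.

(iii) The second claim follows from (ii), because $|b_*(a)|\ge\tan\frac\pi5\,|a/3|^{3/2}$.
For the first, let $a$ be arbitrary, $X(a,b)=0$ and $u(t)=y_1(\frac13+it)$. Then
$\|u'\|^2=\int V(\frac13+it)|u|^2dt$, and with $t_0=\frac18\im a$,
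$$
\re V\Bigl(\frac13+it\Bigr)=-4(t-t_0)^2+\frac4{27}-\frac{\re a}3+\frac{(\im a)^2}{16}-\re b .
$$
Since $\|u'\|^2+4\|(t-t_0)u\|^2\ge2\|u\|^2$, and $-\frac x3-\frac{x^2}{16}\le\frac49$ for real $x$, we obtain
$$
\re b\le-2+\frac4{27}+\frac49+\frac{|a|^2}{16}=\frac{|a|^2}{16}-\frac{38}{27}.
$$
This is negative for $|a|\le4.7$. Apply it to the five numbers $\omega^{-k}a$.
\end{proof}

\section{Deformed TBA}

We fix the branches of the logarithms as in \cite{masoero}.

\begin{Def}\label{def:sol}
A solution of the Deformed TBA is a quintuple $\chi$ of bounded continuous functions $\chi_l:\bb{R}\to\bb{C}$
such that each $1+e^{-\e_k}$ has a bounded continuous logarithm $L_k$ with $L_k(+\infty)=0$, and (\ref{eq:dtba})
holds. Its centre and its effective central charge are
$$
\cen(\chi)=-\frac{6B}{5\pi^2}\int_{\bb{R}}e^{\sigma/5}\Lambda_{-1}(\sigma)\,d\sigma,\qquad
\ceff(\chi)=\frac6{\pi^2}\sum_{k\in\bb{Z}_5}\int_{\bb{R}}d_k'(\sigma)L_k(\sigma)\,d\sigma .
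$$
\end{Def}

\begin{Thm}\label{thm:dtba}
For every $a\in\bb{C}$ the Deformed TBA has a solution such that
\begin{equation}\label{eq:stokes}
e^{\e_k(\sigma)}=x_k\bigl(a,\;b_0+\omega^{-k}e^{6\sigma/5}\bigr),\qquad \sigma\in\bb{R},\ k\in\bb{Z}_5,
\end{equation}
with $b_0=b_*(a)$. For a general $b_0$, such a solution exists if and only if $b_0\in\Adm(a)$, and it satisfies
$\cen(\chi)=b_0$ and $\ceff(\chi)=2$.
\end{Thm}

\begin{proof}
We use the technical Lemmas \ref{lem:rh} and \ref{lem:ext} below. Let $b_0$ be admissible; by
Theorem \ref{thm:Y}(i) this covers $b_0=b_*(a)$. The entire function $z\mapsto x_k(a,b_0+\omega^{-k}z)$ has no
zeros in $\Sigma[-2,2]$, and by Lemma \ref{lem:asym} only finitely many in $\Sigma[-3,3]$. So there is a small
$\nu>0$ such that no $Y_k$ vanishes on the strip $|\im\vartheta|\le\pi/3+\nu$. Moreover $Y_k$ has a nonzero limit
as $\re\vartheta\to-\infty$.

By (\ref{eq:asym}) we can choose $\e_k=\ln Y_k$ on this strip so that $\delta_k=\e_k-d_k$ is bounded and, as
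$\re\vartheta\to+\infty$,
\begin{equation}\label{eq:tail0}
\delta_k(\vartheta)=\frac{5A}6\,\omega^kb_0\,e^{-\vartheta/5}+\frac B6(2-ab_0)\,e^{-\vartheta}
+O\bigl(|e^{-7\vartheta/5}|\bigr).
\end{equation}
Define $L_k$ on $|\im\vartheta|<\nu$ by
\begin{equation}\label{eq:rh}
\delta_{k-1}\Bigl(\vartheta-\frac{i\pi}3\Bigr)+\delta_{k+1}\Bigl(\vartheta+\frac{i\pi}3\Bigr)
-\delta_k(\vartheta)=L_k(\vartheta).
\end{equation}
Then $L_k$ is bounded and vanishes at $+\infty$. The same combination of the functions $d_k$ is zero, so
(\ref{eq:Ysystem}) gives $e^{L_k}=1+e^{-\e_k}$. In terms of $\chi_l=\sum_k\omega^{kl}\delta_k$, the system
(\ref{eq:rh}) is equation (\ref{eq:diag}) with $G=\chi_l$ and $F=\Lambda_l$. Lemma \ref{lem:rh} now gives
(\ref{eq:dtba}). Comparing (\ref{eq:tail0}) with (\ref{eq:tail}) we get $\cen(\chi)=b_0$ and $\ceff(\chi)=2$.

Conversely, if a solution satisfies (\ref{eq:stokes}), then the map $f$ of Lemma \ref{lem:ext} is
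$z\mapsto\T(a,b_0+z)$. Hence $b_0$ is admissible.
\end{proof}

The first lemma is Masoero's \cite[Section 4]{masoero}. We recall its proof.

\begin{Lem}\label{lem:rh}
Let $F$ be bounded and holomorphic on $|\im\vartheta|<\nu$. Then $G=\varphi_l*F$ extends holomorphically to
$|\im\vartheta|<\pi/3+\nu$, is bounded on closed substrips, and satisfies
\begin{equation}\label{eq:diag}
\omega^{-l}G\Bigl(\vartheta+\frac{i\pi}3\Bigr)+\omega^{l}G\Bigl(\vartheta-\frac{i\pi}3\Bigr)-G(\vartheta)
=F(\vartheta).
\end{equation}
It is the only function with these properties.
\end{Lem}

\begin{proof}
The extension is obtained by shifting the line of integration. The kernel $\varphi_l$ solves (\ref{eq:diag})
with $F=0$ and has residue $\omega^l/(2\pi i)$ at $i\pi/3$, so (\ref{eq:diag}) follows from the residue theorem.
If $G$ solves the equation with $F=0$, then $G$ extends to an entire function, and
$e^{-6l\vartheta/5}G(\vartheta)$ changes sign under $\vartheta\mapsto\vartheta+i\pi$. So $G$ is bounded, hence
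constant, hence zero.
\end{proof}

\begin{Lem}\label{lem:ext}
Let $\chi$ be a solution of the Deformed TBA.
\begin{itemize}
\item[(i)] The functions $\delta_k$ extend to bounded holomorphic functions on a strip
$|\im\vartheta|<\pi/3+\nu$, where as $\re\vartheta\to+\infty$
\begin{equation}\label{eq:tail}
\delta_k(\vartheta)=\frac{5A}6\,\omega^k\cen(\chi)\,e^{-\vartheta/5}
+\frac B6\bigl(\ceff(\chi)-a\,\cen(\chi)\bigr)e^{-\vartheta}+O\bigl(|e^{-7\vartheta/5}|\bigr).
\end{equation}
\item[(ii)] There is a holomorphic map $f=(f_k):\bb{C}\to V_5$ with
$f_k(\omega^{-k}e^{6\vartheta/5})=e^{\e_k(\vartheta)}$ on this strip. The function $f_k$ has no zeros in
$\omega^{-k}\Sigma[-2,2]$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) By (\ref{eq:dtba}), each $\delta_k$ is bounded and holomorphic on $|\im\vartheta|\le\pi/6$. There
$e^{-\e_k}$ is bounded, and it decays doubly exponentially as $\re\vartheta\to+\infty$. On $\bb{R}$ the function
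$|1+e^{-\e_k}|=e^{\re L_k}$ is bounded away from $0$. By Cauchy's estimates, $L_k$ therefore extends to a bounded
holomorphic function on a thin strip, with the same decay. Lemma \ref{lem:rh} gives the extension of $\delta_k$
and the relations (\ref{eq:rh}).

On closed substrips of $|\im\vartheta|<\pi/3$, the kernels $\varphi_{-1}$ and $\varphi_0$ equal
$-\frac{\sqrt3}\pi e^{-\vartheta/5}$ and $\frac{\sqrt3}\pi e^{-\vartheta}$ up to $O(|e^{-7\vartheta/5}|)$, and
the other three are $O(|e^{-7\vartheta/5}|)$. Shifting the line of integration where needed, we obtain
$$
\delta_k(\vartheta)=\frac{\sqrt3}{5\pi}\Bigl(-\omega^ke^{-\vartheta/5}\!\int_{\bb{R}}e^{\sigma/5}\Lambda_{-1}
\,d\sigma+e^{-\vartheta}\!\int_{\bb{R}}e^{\sigma}\Lambda_0\,d\sigma\Bigr)+O\bigl(|e^{-7\vartheta/5}|\bigr).
$$
By Definition \ref{def:sol}, $\ceff-a\,\cen=\frac{6A}{\pi^2}\int e^\sigma\Lambda_0\,d\sigma$. Together with
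(\ref{eq:AB}) this gives (\ref{eq:tail}).

(ii) The formula in the statement defines a nonvanishing function $f_k$ on an open sector slightly wider than
$\omega^{-k}\Sigma[-2,2]$. By Lemma \ref{lem:V5}(i), the pair $(f_k,f_{k+1})$ defines a map into $U_k$ on a
neighbourhood of $\Sigma[-2k-2,-2k]\setminus\{0\}$. By (\ref{eq:rh}) we have $f_{k-1}f_{k+1}=1+f_k$ near the ray
$\omega^{-k}\bb{R}_{>0}$, so the five maps glue to a map $\bb{C}^*\to V_5$. Near $0$, each $f_k$ is bounded and
bounded away from zero on its sector. So the singularity at $0$ is removable, and $f_k(0)\ne0$.
\end{proof}

\begin{Rem*}
Since $\Adm(a)$ is open and nonempty, the Deformed TBA has a continuum of solutions for every $a$, even for
$a=0$. This is in contrast with the real TBA equations treated by Hilfiker and Runkel \cite{hr}.
Any uniqueness statement must fix the centre.
\end{Rem*}

\subsection{From the Deformed TBA back to the oscillator}

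In the physics literature the ground state is recognised by its effective central charge \cite{zamo}.
The same criterion identifies the solutions of Theorem \ref{thm:dtba}.

\begin{Thm}\label{thm:converse}
Let $a\in\bb{C}$ and let $\chi$ be any solution of the Deformed TBA. Then $\ceff(\chi)=2-24N$ for an integer
$N\ge0$. If $N=0$, then (\ref{eq:stokes}) holds with $b_0=\cen(\chi)$.
\end{Thm}

\begin{proof}
Let $f$ be the map of Lemma \ref{lem:ext}. We lift $f$ through $\T$ near infinity, and then count its
intersections with the curve $M_a$.

\emph{Step 1: the lift.} Let $z$ be large, and choose $k$ with $z\in\Sigma[-2k-2,-2k]$. Write
$\alpha=a+|z|^{-1/6}u$ and $\beta=z+|z|^{1/6}v$. Let $\rho_j=\rho_j(z/|z|)$ be as in the proof of
Lemma \ref{lem:T}. By (\ref{eq:asym}), for $j=k,k+1$,
$$
\ln x_j(\alpha,\beta)-\ln x_j(a,z)=-B\rho_j\,u+\tfrac56A\rho_j^{-1}v+o(1),\qquad z\to\infty,
$$
uniformly on bounded sets of $(u,v)$, hence also in the $C^1$ sense. The linear part has bounded entries and a
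determinant of modulus $\pi/2$. So there is $r>0$ such that, for all large $z$, the map $\T$ is injective on
$$
\Delta(z)=\{(\alpha,\beta):\ |u|^2+|v|^2<r^2\}.
$$
By (\ref{eq:tail}), $\ln f_j(z)-\ln x_j(a,z)\to0$. Hence for large $z$ the equation $\T(\alpha,\beta)=f(z)$ has
exactly one solution $(\alpha(z),\beta(z))$ in $\Delta(z)$. By uniqueness and Lemma \ref{lem:T}(ii), it is
holomorphic in a punctured neighbourhood of $\infty$. The bounds which define $\Delta(z)$ force Laurent expansions
$$
\alpha(z)=a+\alpha_1z^{-1}+O(z^{-2}),\qquad \beta(z)=z+\beta_0+O(z^{-1}).
$$
Insert them into (\ref{eq:asym}) and compare with (\ref{eq:tail}). The result is
\begin{equation}\label{eq:moments}
\cen(\chi)=\beta_0,\qquad \ceff(\chi)=2-6\alpha_1 .
\end{equation}

Suppose that $\alpha\equiv a$. Then $f(z)\in M_a$ for large $z$, and so for all $z$, because $M_a$ is a closed
complex submanifold. By Lemma \ref{lem:T}(iii), $\beta$ extends to an entire function, which must be $z+\beta_0$.
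Thus (\ref{eq:stokes}) holds with $b_0=\cen(\chi)$, and $\ceff=2$.
It remains to prove that if $\alpha\not\equiv a$, then $\alpha_1=4N$ with an integer $N\ge1$.

\emph{Step 2: two properties of $M_a$.} For a fixed $k$ put $w=(\omega^kb)^{5/6}$ and
$$
\Phi_k(w)=\bigl(\ln|x_k(a,b)|,\ \ln|x_{k+1}(a,b)|\bigr).
$$
As $w\to\infty$ in $|\arg w|\le\pi/4$, the differential of $\Phi_k$ tends to the real linear map
$w\mapsto A(\re w,\re(e^{i\pi/3}w))$, whose determinant is negative. So, for large $w_0$, the map $\Phi_k$ is
bi-Lipschitz and reverses orientation on the convex set $H=\{|\arg w|\le\pi/4,\ \re w\ge w_0\}$.

The first property is that the intersection number $T\cdot M_a$ equals $1$. Take $T=\{|x_0|=|x_1|=e^h\}$ with $h$
large. The other three coordinates are bounded on $T$, uniformly in $h$. So by Lemma \ref{lem:T}(i) the points of
$T\cap M_a$ correspond to the solutions $w\in H$ of $\Phi_0(w)=(h,h)$. There is exactly one, with
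$w\sim\frac{2h}{\sqrt3A}e^{-i\pi/6}$. Its sign is positive, because $\Phi_0$ reverses orientation and the complex
orientation of $V_5$ is given by
$$
-\,d\arg x_0\wedge d\arg x_1\wedge d\ln|x_0|\wedge d\ln|x_1| .
$$

The second property is that, for some $\kappa>0$,
\begin{equation}\label{eq:tube}
0<|a'-a|<\kappa(1+|b'|)^{-1/6}\quad\Longrightarrow\quad\T(a',b')\notin M_a .
\end{equation}
Otherwise there are sequences with $\T(a_n,b_n)=\T(a,z_n)$, $a_n\ne a$ and $|a_n-a|(1+|b_n|)^{1/6}\to0$.
By Lemma \ref{lem:T}(i) we may assume that $b_n$ and $z_n$ both converge, or both tend to $\infty$.
In the first case their limits agree by Lemma \ref{lem:T}(iii), which contradicts the local injectivity of $\T$.
In the second case we may assume that the same coordinate $x_k$ has the largest modulus for all $n$. By
Lemma \ref{lem:T}(i), the values of $w$ which correspond to $b_n$ and $z_n$ lie in $H$. By (\ref{eq:asym}), their
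images under $\Phi_k$ differ by $o(1)$. Hence $b_n-z_n=o(|z_n|^{1/6})$, which contradicts the injectivity of $\T$
on $\Delta(z_n)$.

\emph{Step 3: counting intersections.} Suppose that $\alpha-a$ vanishes at $\infty$ to a finite order $m\ge1$.
Let $D$ be the disc $|z|\le R$ with $R$ large, and define $g:D\to V_5$ by
$$
g(tz)=\T\bigl(a+t(\alpha(z)-a),\ t\beta(z)\bigr),\qquad |z|=R,\ 0\le t\le1 .
$$
The maps $f$ and $g$ agree on $\partial D$, so $Z=f|_D-g$ is a $2$-cycle. By Lemma \ref{lem:V5}(iii) it is
homologous to $NT$ for an integer $N$, and $N=Z\cdot M_a$ by Step 2.

On $\partial D$ we have $0<|\alpha-a|=O(1/R)$ and $|\beta|\le2R$. So by (\ref{eq:tube}) the map $g$ meets $M_a$
only at $t=0$. The local intersection index there is the winding number of $\alpha-a$ along $\partial D$, which is
$-m$. The map $f$ is holomorphic and $f(\partial D)$ misses $M_a$, so $f|_D$ has finitely many intersections with
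$M_a$, all of positive index. Therefore $N\ge m\ge1$.

Finally $f^*\Omega=0$, since $\Omega$ has type $(2,0)$. By Lemma \ref{lem:T}(ii) and Stokes' theorem,
$$
-4\pi^2N=\int_Z\Omega=-\int_Dg^*\Omega=\frac{i\pi}2\oint_{\partial D}(\alpha-a)\,d\beta=-\pi^2\alpha_1 .
$$
So $\alpha_1=4N$, and (\ref{eq:moments}) concludes the proof.
\end{proof}

\begin{Cor*}
For every $a\in\bb{C}$ the Deformed TBA has exactly one solution with $\cen(\chi)=b_*(a)$ and
$\re\ceff(\chi)>0$. It determines all the Stokes multipliers of (\ref{eq:schr}), for all $b\in\bb{C}$.
\end{Cor*}

\begin{proof}
Existence is Theorem \ref{thm:dtba}. By Theorem \ref{thm:converse} any such solution satisfies
(\ref{eq:stokes}), and this fixes $\e_k$ because $\delta_k(+\infty)=0$. The integrals in (\ref{eq:dtba}) then give
$Y_k$ on $|\im\vartheta|<\pi/3$, and on the closed strip by continuity. So two consecutive nonzero multipliers are
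known at every point $b$, and (\ref{eq:quad}) gives the other three.
\end{proof}

\section{Concluding Remarks}

One system of five integral equations describes the monodromy of all cubic oscillators, with no source terms and
no wall-crossing. The breakdown of the original formulation at large $a$ comes only from measuring $b$ from the
origin. By Theorem \ref{thm:Y}(ii), the centre (\ref{eq:bstar}) is asymptotically the only one which avoids it.

Three questions remain open. First, we do not know whether solutions with $N\ge1$ exist in the sense of
Definition \ref{def:sol}. If they do not, the condition on $\ceff$ in the Corollary is superfluous. (For $N=0$ and
$N=1$, the number $\ceff/5$ equals $2/5$ and $-22/5$, the values for the two primary fields of the Lee--Yang
model.) Second, we have shown that the set of $a$ for which the centre $0$ is admissible is bounded and contains
the disc $|a|\le4.7$, but we have not determined its boundary. Third, we have not studied the convergence of
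successive approximations. Since the solutions are not isolated, it is natural to impose $\cen(\chi)=b_*(a)$ in
any such scheme.

\section{Appendix}

We use the following result of Sibuya \cite[Theorem 6.1]{sibuya}. Put
$S(\lambda)=\frac45\lambda^{5/2}-\frac a2\lambda^{1/2}$. Equation (\ref{eq:schr}) has a unique solution
$y(\lambda;a,b)$ such that
\begin{equation}\label{eq:y}
y\sim\lambda^{-3/4}e^{-S(\lambda)},\qquad y'\sim-2\lambda^{3/4}e^{-S(\lambda)}
\end{equation}
as $\lambda\to\infty$ in closed subsectors of $|\arg\lambda|<3\pi/5$. It is entire in $(\lambda,a,b)$.

For $k\in\bb{Z}$ the function $y_k(\lambda)=\xi^k\,y(\omega^{-k}\lambda;\omega^{-2k}a,\omega^{2k}b)$ also solves
(\ref{eq:schr}), and $y_{k+5}=-y_k$. From (\ref{eq:y}) one finds $W[y_k,y_{k+1}]=4i$. Since
$W[y_{k-1},y_{k+1}]=4i\,x_{2k}$, it follows that
\begin{equation}\label{eq:three}
y_{k-1}+y_{k+1}=x_{2k}\,y_k .
\end{equation}
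Hence $W[y_{k-1},y_{k+2}]=4i(x_{2k}x_{2k+2}-1)$. This Wronskian also equals $W[y_{k+2},y_{k+4}]=4i\,x_{2k+1}$,
which proves (\ref{eq:quad}).

\subsection{Large $b$: proof of Lemma \ref{lem:asym}}

We carry the Liouville--Green method \cite{olver} to second order. Let $V=4t^3-at+E$ with $t\ge0$, where $a$ is
bounded, $E$ is large and $|\arg E|\le19\pi/20$. Put $\ell=t+|E|^{1/3}$. Then $|V|$ is comparable to $\ell^3$,
$V^{(j)}=O(\ell^{3-j})$, and $\arg V$ stays away from $\pm\pi$. Set
$$
Q=\sqrt V+\frac{V''}{8V^{3/2}}-\frac{5V'^2}{32V^{5/2}},\qquad
\psi_0=Q^{-1/2}\exp\Bigl(-\int_0^tQ\Bigr).
$$
Then $\re Q>0$ and $\psi_0''=\tilde V\psi_0$, where $\tilde V=Q^2+Q^{1/2}(Q^{-1/2})''=V+O(\ell^{-7})$.
A decaying solution of $\psi''=V\psi$ is $\psi_0(1+h)$, where
$$
h(t)=\int_t^\infty\Bigl(1-e^{-2\int_t^{t'}Q}\Bigr)\frac{V(t')-\tilde V(t')}{2Q(t')}\,\bigl(1+h(t')\bigr)\,dt' .
$$
Iteration shows that $h$ and $h'/Q$ are $O(|E|^{-5/2})$. Put $I(a,E)=\int_0^\infty(Q-S')\,dt$. Comparing with
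(\ref{eq:y}), and using $Q'(0)/Q(0)=O(1/|E|)$, we get
$$
y(0;a,-E)=\sqrt2\,E^{-1/4}e^{I},\qquad y'(0;a,-E)=-\sqrt2\,E^{1/4}e^{I},
$$
both up to a factor $1+O(|E|^{-3/2})$.

Let $V_0=4t^3+E$. We expand $\sqrt V$ to second order in $a$. In $Q-\sqrt V$ we may put $a=0$, at the cost of
$O(|E|^{-3/2})$, and then integrate by parts. This gives
\begin{align*}
I={}&\int_0^\infty\bigl(V_0^{1/2}-2t^{3/2}\bigr)dt
+a\int_0^\infty\Bigl(\frac1{4t^{1/2}}-\frac t{2V_0^{1/2}}\Bigr)dt\\
&-a^2\int_0^\infty\frac{t^2\,dt}{8V_0^{3/2}}+\int_0^\infty\frac{t\,dt}{2V_0^{3/2}}+O(|E|^{-7/6}).
\end{align*}
These are Beta integrals, and
$$
I=\frac A{\sqrt3}E^{5/6}+\frac B{\sqrt3}\,aE^{1/6}-\frac{a^2}{48}E^{-1/2}+\frac B{3\sqrt3}E^{-5/6}
+O(|E|^{-7/6}).
$$

Now let $|\arg b|\le3\pi/4$. The solutions $y_{\pm1}$ correspond to the parameters $\omega^{\mp2}a$ and
$E=\xi^{\mp1}b$. Evaluating their Wronskian at $\lambda=0$ we find
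$$
X(a,b)=\exp\bigl(I(\omega^{-2}a,\xi^{-1}b)+I(\omega^2a,\xi b)+O(|b|^{-3/2})\bigr).
$$
In this sum the four terms of $I$ acquire the factors $2\cos\frac\pi6$, $2\cos\frac{5\pi}6$,
$2\cos\frac{3\pi}2=0$ and $2\cos\frac\pi6$. This proves (\ref{eq:asym}).

If $|\arg(-b)|\le\pi/4$, then $|\arg(\omega^{\pm2}b)|\le9\pi/20$, so $x_{\pm2}\to\infty$ by (\ref{eq:asym}).
By (\ref{eq:quad}), $x_0=(1+x_2+x_{-2})/(x_2x_{-2})\to0$. \qed

\subsection{Large $a$: the harmonic approximation}

The last lemma is a weak form of the perturbation theory of Caliceti, Graffi and Maioli \cite{cgm}.
We prove it because we need it uniformly on a closed sector.

\begin{Lem}\label{lem:harm}
If $c\in\Sigma[-2,2]$ and $|c|$ is sufficiently large, then $X(12c^2,\cdot)$ has a zero $b$ with
$|b+8c^3|<2\sqrt{12|c|}$.
\end{Lem}

\begin{proof}
Put $\gamma=\arg c$, $g=(12|c|)^{-1/4}$ and $\mu=-g^2(b+8c^3)$. The functions $y_{\pm1}(c+ig\tau)$ decay as
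$\tau\to\pm\infty$ and solve
$$
u''=\bigl(e^{i\gamma}\tau^2-\mu+4ig^5\tau^3\bigr)u .
$$
For $|\mu|\le2$ and real $|\tau|\ge3$ the coefficient has positive real part, because $9\cos\frac{2\pi}5>2$.
So $|u|^2$ is convex there. We can therefore normalise the two solutions by $u_\pm(\pm3)=1$, and then
$|u_\pm|\le1$ for $\pm\tau\ge3$. By the equation, their Cauchy data at $\pm3$ are bounded uniformly in $\mu$,
$\gamma$ and $g\le1$. Hence $W[u_-,u_+]$ is a uniformly bounded holomorphic function of $\mu$, with the same zeros
as $X$.

Let $g\to0$ and $\gamma\to\gamma_0$ along a sequence. Every limit of $u_\pm$ solves
$u''=(e^{i\gamma_0}\tau^2-\mu)u$, equals $1$ at $\pm3$ and is bounded as $\tau\to\pm\infty$. There is only one
such solution, and it decays. So the Wronskians converge locally uniformly on $|\mu|<2$. The limit vanishes
exactly at the eigenvalues of the harmonic oscillator, and the only one in this disc is $e^{i\gamma_0/2}$.
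Hurwitz's theorem completes the proof.
\end{proof}

\end{document}
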